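\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title{Partitioning a planar graph into linear forests\\ and a matching: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonamy, Czy\.zewska, Kowalik and Pilipczuk proved, with the help of a computer, that every planar graph of maximum degree at most $9$ is the edge-disjoint union of four linear forests and a matching. We give a short proof of this theorem which uses no computer and no outside result except Euler's formula. The same argument works for every maximum degree $\Delta\ge 9$.
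\end{abstract}

\section{Introduction}

A \emph{linear forest} is a union of vertex-disjoint paths. Following Harary~\cite{harary}, the least number of linear forests that cover the edges of a graph $G$ is called its \emph{linear arboricity} ${\rm la}(G)$. If $G$ has maximum degree $\Delta$, then ${\rm la}(G)\ge\ceil{\Delta/2}$, and Akiyama, Exoo and Harary~\cite{AEH} conjectured that ${\rm la}(G)\le\ceil{(\Delta+1)/2}$. For planar graphs this was confirmed by Wu~\cite{Wu} and by Wu and Wu~\cite{WW}. Cygan et al.~\cite{Cygan} then showed that planar graphs with $\Delta\ge 9$ attain the lower bound.

When $\Delta$ is odd, $\ceil{\Delta/2}$ linear forests leave spare room at every vertex. Bonamy, Czy\.zewska, Kowalik and Pilipczuk~\cite{BCKP} conjectured that, for planar graphs and odd $\Delta\ge 7$, one of the forests can be taken to be a matching. They observed that for $\Delta\ge 11$ this follows from~\cite{Cygan} and Vizing's theorem on edge colouring of planar graphs~\cite{Vizing}. Their main result settles the case $\Delta=9$.

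\begin{theorem}[\cite{BCKP}]\label{th:main}
Every planar graph of maximum degree at most $9$ has an edge partition into four linear forests and a matching.
\end{theorem}

The proof in~\cite{BCKP}, which is the only one we know of, uses discharging with ten reducible configurations. Eight of them are reduced by an exhaustive computer search, which takes 149 hours for the hardest one. The discharging involves both vertices and faces, and needs a long case analysis at vertices of degree $9$.

In this note we prove Theorem~\ref{th:main} by hand. We also use discharging, but both halves of the argument become short.

The computer search is replaced by two recolouring arguments. First, if an edge $uv$ of a minimal counterexample $G$ has degree sum $11$, then in a colouring of $G-uv$ every colour seen by $v$ is used to capacity at every other neighbour of $u$ (Lemma~\ref{lem:tight}). This turns several reductions into counting. Second, if $x$ has degree $3$ and $ux$ lies in two triangles, then these triangles can almost always be recoloured so as to change a colour available at $u$ (Lemma~\ref{lem:switch}). For the discharging we first triangulate $G$, adding edges only between vertices of degree at least $6$. Faces then play no role, and a single rule suffices.

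Our debts to earlier work are as follows. The properties (P1)--(P5) below are modelled on the configurations of~\cite{BCKP}, and we say which is which after stating them. Suppressing vertices of degree $2$ and exchanging colours along triangles are techniques used by Cygan et al.~\cite{Cygan}. Observation~\ref{obs:succ} is a form of P\'osa's rotation~\cite{Posa}. Triangulating and then using the charge $d(v)-6$ is a classical way to find light edges; see Borodin~\cite{Borodin}, and~\cite{CW} for a survey of discharging.

\section{Preliminaries}

Graphs are finite and simple, except for the triangulation in Section~\ref{sec:discharging}. We write $d(v)$ for the degree of $v$, and $N(v)$ and $N[v]$ for its open and closed neighbourhoods. A \emph{$d$-vertex} is a vertex of degree $d$, and a \emph{$d$-neighbour} is a neighbour of degree $d$. As in~\cite{BCKP}, a $3$-neighbour $x$ of $u$ is \emph{weak} if $ux$ lies in two triangles, that is, if both other neighbours of $x$ are adjacent to $u$. Triangles need not bound faces.

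We assign colours $0,1,2,3,4$ to edges. Colour $0$ is \emph{valid} if its edges form a matching, and a nonzero colour is \emph{valid} if its edges form a linear forest. A \emph{colouring} is an assignment in which all five colours are valid. The colouring under discussion is always denoted by $c$. To \emph{swap} two edges is to exchange their colours.

Colour $0$ has \emph{capacity} $1$ and the other colours have capacity $2$, so the capacities add up to $9$. A colour is \emph{full} at $u$ if the number of its edges at $u$ equals its capacity, and \emph{free} at $u$ otherwise. It is \emph{present} at $u$ if this number is positive, and \emph{absent} from $u$ otherwise.

Let $a$ be free at $u$. The component of $u$ in colour $a$ is a path starting at $u$, which we call the \emph{$a$-path of $u$}. It may be trivial, and it always is when $a=0$. If $a$ is also free at a neighbour $x$ of $u$ and the $a$-path of $u$ does not end at $x$, then $x$ is not on this path, and giving $ux$ colour $a$ keeps $a$ valid.

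\section{Proof of Theorem~\ref{th:main}}

Suppose the theorem is false, and let $G$ be a counterexample with as few edges as possible and no isolated vertices. Then $G$ is connected. For every edge $uv$ the graph $G-uv$ has a colouring, and no such colouring extends to $G$. Thus, in every colouring of $G-uv$,
\begin{equation}\label{eq:blocked}
\text{if $a$ is free at both $u$ and $v$, then the $a$-path of $u$ ends at $v$.}
\end{equation}

\subsection{Structure of a minimal counterexample}\label{sec:structure}

Call an edge $uv$ \emph{tight} if $d(u)+d(v)=11$. We show that $G$ has the following properties.
\begin{enumerate}[(P1)]
\item Every edge $uv$ satisfies $d(u)+d(v)\ge 11$.
\item Every common neighbour of the ends of a tight edge has degree $9$.
\item If a tight edge $uv$ with $d(v)\le 4$ lies in a triangle, then $v$ is the only neighbour of $u$ of degree $d(v)$. If moreover $v$ is a weak $3$-neighbour of $u$, then $u$ has at most one $4$-neighbour.
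\item If a vertex has at least three $3$-neighbours, then at most one of them is weak.
\item Let $v$ be a $2$-vertex with neighbours $u$ and $t$. Let $X$ be the set of $3$-neighbours of $u$, and let $Z$ be the set of vertices outside $N[u]\cup\{t\}$ that have a neighbour in $X$. Then
\begin{enumerate}[(a)]
\item $v$ is the only $2$-neighbour of $u$;
\item every vertex of $X$ has a neighbour in $Z$;
\item if $ut\in E(G)$, then $|X|\le |Z|+1$.
\end{enumerate}
\end{enumerate}
In the notation of~\cite{BCKP}, properties (P1) and (P5)(a) exclude $C_1$ and $C_3$. These are the two configurations reduced there by hand, and we use the same ideas for them. Property (P2) extends the exclusion of $C_8$. Property (P3) takes the place of $C_2$ and $C_7$, (P4) of $C_4$ and $C_5$, and the rest of (P5) of $C_6$, $C_9$ and $C_{10}$.

\begin{lemma}\label{lem:tight}
The graph $G$ satisfies \textup{(P1)} and \textup{(P2)}. Moreover, if $uv$ is tight, then the following hold in every colouring of $G-uv$.
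\begin{enumerate}[(i)]
\item Each colour is either full at one of $u,v$ and absent from the other, or \emph{shared}: it is nonzero and one of its components is a path with ends $u$ and $v$.
\item Each colour present at $v$ is full at every neighbour $x\ne v$ of $u$.
\item If $w$ is a common neighbour of $u$ and $v$, then $c(uw)$ or $c(vw)$ is shared.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $uv$ be any edge and colour $G-uv$. By~\eqref{eq:blocked}, each colour is full at $u$, full at $v$, or shared. So the number of its edges at $u$ and $v$ together is at least its capacity. Summing over the colours gives $d(u)+d(v)-2\ge 9$, which is (P1). If $uv$ is tight, equality holds for every colour, which gives (i).

For (ii), let $a$ be present at $v$. By (i), $a$ is free at $u$, and the $a$-path of $u$ is trivial or ends at $v$. If $a$ were free at $x$, we could recolour $ux$ with $a$. The number of edges of colour $a$ at $u$ and $v$ together would then exceed its capacity, contrary to (i).

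Every colour is present at $u$ or at $v$. By (ii) and the symmetry between $u$ and $v$, every colour is therefore full at a common neighbour. This proves (P2).

Suppose that (iii) fails. Then $a=c(uw)$ is full at $u$ and absent from $v$, while $b=c(vw)$ is full at $v$ and absent from $u$. Hence swapping $uw$ and $vw$ gives a colouring. As $a\ne b$, we may assume by symmetry that $a\ne0$. The swap cuts a path of colour $a$ at $uw$ and attaches $v$ to the piece that does not contain $u$. So $u$ and $v$ become ends of different paths of colour $a$, contrary to~\eqref{eq:blocked}.
\end{proof}

\begin{lemma}\label{lem:triangle}
The graph $G$ satisfies \textup{(P3)}.
\end{lemma}

\begin{proof}
Let $w$ be a common neighbour of $u$ and $v$. Colour $G-uv$, and let $s$ be the number of shared colours. We use items (i)--(iii) of Lemma~\ref{lem:tight}. We have $s\le d(v)-1$, and $s\ge1$ by (iii). The capacities of the colours present at $v$ add up to
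\[
m=d(v)-1+s\le 6 .
\]
By (ii), every neighbour $x\neq v$ of $u$ has degree at least $m$. Call $x$ \emph{extremal} if $d(x)=m$. In that case every colour present at $x$ is present at $v$, and in particular $c(ux)$ is shared. By (P2), $w$ is not extremal.

We claim that there are at most $s-1$ extremal vertices. Otherwise each of the $s$ edges at $u$ with a shared colour leads to an extremal vertex. Then $a=c(uw)$ is not shared, so it is absent from $v$, and $b=c(vw)$ is shared by (iii). Write the $b$-path of $u$ as $ux\cdots wv$. Here $x$ is extremal, so $x\ne w$ and $a$ is absent from $x$. Recolour $uw$ with $b$, and both $ux$ and $vw$ with $a$. The path of colour $b$ becomes $x\cdots wu$. In colour $a$, the edge $uw$ is replaced by two pendant edges. So we have a colouring in which $b$ is free at $u$ and absent from $v$. This contradicts (i) and proves the claim.

A neighbour $x\ne v$ of $u$ of degree $d(v)$ would force $s=1$ and would be extremal, contrary to the claim. This is the first part of (P3).

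Now let $v$ be a weak $3$-neighbour of $u$. If $s=2$, then $m=4$ and the claim gives the second part. Suppose that $s=1$, and let $b$ be the shared colour. By (i), we can name the two common neighbours $w,w'$ so that $c(vw)=b$ and $c(vw')=0$. By (iii), $c(uw')=b$. Hence $a=c(uw)$ is nonzero, full at $u$ and absent from $v$. Swap $uw$ with $vw$, and $uw'$ with $vw'$. Colour $0$ stays valid since it was absent from $u$, and the path $uw'\cdots wv$ of colour $b$ becomes $vw'\cdots wu$. As in the proof of (iii), colour $a$ stays valid, and $u$ and $v$ become ends of different paths of colour $a$. This contradicts~\eqref{eq:blocked}.
\end{proof}

For (P4) and (P5) we need to recolour the edges near a $3$-vertex. The next two observations and Lemma~\ref{lem:switch} hold for every colouring of every graph.

Let $a$ be free at $u$. For each vertex $x$ at which $a$ is full we define its \emph{successor} $x^+$. If $a=0$, it is the vertex matched to $x$. If $a\ne 0$, we direct each path of colour $a$, with the $a$-path of $u$ directed away from $u$, and let $x^+$ be the vertex following $x$. In both cases $x^+\ne u$, and distinct vertices have distinct successors. Once $xx^+$ is deleted, $a$ is free at $x^+$, and $x^+$ is not on the $a$-path of $u$. This gives the following.

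\begin{obs}\label{obs:succ}
If $x^+$ is adjacent to $u$, then $c(ux^+)\ne a$, and replacing $xx^+$ by $ux^+$ in colour $a$ keeps $a$ valid.
\end{obs}

The next observation deals with the other colour involved in a swap of these two edges.

\begin{obs}\label{obs:exchange}
Let $x$ be a $3$-vertex with neighbours $u,w,w'$, and let $uw$ be an edge of colour $b\ne c(xw)$. Suppose that replacing $uw$ by $xw$ in colour $b$ makes $b$ invalid. Then $c(xw')=b$. If moreover $uw'$ is an edge, then $c(uw')\ne b$, and replacing $uw,xw'$ by $xw,uw'$ keeps $b$ valid.
\end{obs}

\begin{proof}
If $b=0$, then $x$ has an edge of colour $0$. It is disjoint from $uw$, so it is $xw'$, and the rest is clear.

Let $b\ne0$. If the replacement gives $x$ three edges of colour $b$, then $wuxw'$ was a path of colour $b$. Otherwise it creates a cycle, so there was a path of colour $b$ from $x$ to $w$ not using the edge $uw$. This path avoids $u$, because colour $b$ had no cycle. Hence it extends to a path $xw'\cdots wu$ of colour $b$. In both cases $c(xw')=b$, and an edge $uw'$ of colour $b$ would close a cycle. The double replacement turns $wuxw'$ into $wxuw'$, and $xw'\cdots wu$ into $xw\cdots w'u$. The new path has the same vertices and the same ends as the old one, so $b$ stays valid.
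\end{proof}

\begin{lemma}\label{lem:switch}
Let $x$ be a weak $3$-neighbour of $u$. Suppose that $a$ is free at $u$ and the $a$-path of $u$ does not end at $x$. Then we can recolour edges of the two triangles containing $ux$ to obtain a colouring in which some colour other than $a$ is free at $u$. Moreover, if $ux$ had colour $a$, then afterwards $ux$ is the only edge of colour $a$ at $x$.
\end{lemma}

We call this recolouring a \emph{switch at $x$}.

\begin{proof}
If $a$ is free at $x$, then $c(ux)\neq a$, and we recolour $ux$ with $a$. So let $a$ be full at $x$. Let $w=x^+$, let $w'$ be the third neighbour of $x$, and put $b=c(uw)$ and $e=c(uw')$. By Observation~\ref{obs:succ}, $b\ne a$, and swapping $uw$ with $xw$ keeps $a$ valid. If it also keeps $b$ valid, then we make this swap, which frees $b$ at $u$.

Otherwise $c(xw')=b$ and $e\ne b$ by Observation~\ref{obs:exchange}. Also $e\ne a$. This is clear if $a=0$; if $a\ne0$, then the second edge of colour $a$ at $x$ must be $ux$, and $u$ has at most one edge of colour $a$. Now swap $uw$ with $xw$, and $uw'$ with $xw'$. Colour $a$ is valid as before, and $b$ is valid by Observation~\ref{obs:exchange}. In colour $e$ we replace $uw'$ by $xw'$. As $xw$ did not have colour $e$, Observation~\ref{obs:exchange} with $w$ and $w'$ interchanged shows that $e$ is valid too. We have freed $e$ at $u$.

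Finally, if $ux$ had colour $a$, then the edges of colour $a$ at $x$ were $ux$ and $xw$, and in both cases only $ux$ remains.
\end{proof}

\begin{lemma}\label{lem:three}
The graph $G$ satisfies \textup{(P4)}.
\end{lemma}

\begin{proof}
Suppose that $u$ has distinct $3$-neighbours $v,x,y$, where $x$ and $y$ are weak. Colour $G-uv$, and let $A$ be the set of colours of the two remaining edges at $v$. We never recolour these two edges. At every stage some colour is free at $u$, and by~\eqref{eq:blocked} every such colour lies in $A$. By (P1), the vertices $v,x,y$ are pairwise non-adjacent. So a switch at one of $x,y$ changes no edge at the other one or at $v$.

If $A=\{a\}$, then at least one of $x,y$ is not an end of the $a$-path of $u$, and a switch there frees a colour outside $A$. Hence $|A|=2$. Every nonzero colour is then free at $v$, so by~\eqref{eq:blocked}, at every stage,
\begin{equation}\label{eq:ends}
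\text{if $a$ is free at $u$, then the $a$-path of $u$ is trivial or ends at $v$.}
\end{equation}
Thus we can always switch at $x$ and at $y$. In particular, by switching at $y$ if necessary, \emph{we can make either colour of $A$ free at $u$ without changing the edges at $x$.}

Suppose that $c(ux)\notin A$. The two colours of $A$ have total capacity at least $3$, so one of them, say $a$, is free at $x$. Make $a$ free at $u$ and recolour $ux$ with $a$, as~\eqref{eq:ends} allows. This frees a colour outside $A$ at $u$, a contradiction.

So $a=c(ux)$ lies in $A$. Make $a$ free at $u$, switch at $x$ with this colour $a$, and make $a$ free at $u$ again. Now $ux$ is the only edge of colour $a$ at $x$. So the $a$-path of $u$ ends at $x$, contrary to~\eqref{eq:ends}.
\end{proof}

\begin{lemma}\label{lem:two}
The graph $G$ satisfies \textup{(P5)}.
\end{lemma}

\begin{proof}
By (P1), $d(u)=d(t)=9$, so $uv$ is tight. By Lemma~\ref{lem:tight}, in every colouring of $G-uv$,
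\begin{equation}\label{eq:rigid}
\text{$c(vt)$ is the only colour free at $u$, and it is full at every $x\in N(u)\setminus\{v\}$.}
\end{equation}

When $ut\notin E(G)$ we also use the graph $G'=G-v+ut$, which has a colouring by the minimality of $G$. Every colouring of $G'$ has $c(ut)=0$, since otherwise subdividing $ut$ would give a colouring of $G$. Putting $c(vt)=0$, we get an \emph{associated} colouring of $G-uv$. So by~\eqref{eq:rigid}, in every colouring of $G'$,
\begin{equation}\label{eq:zero}
\text{each $x\in N_G(u)\setminus\{v\}$ has an edge of colour $0$, and this edge avoids $u$ and $t$.}
\end{equation}

\smallskip
(a) Suppose that $x\ne v$ is a $2$-vertex with neighbours $u$ and $w$. By (P3), neither $ut$ nor $uw$ is an edge of $G$, and by~\eqref{eq:zero}, $w\ne t$. So $G'-x+uw$ is simple, and it has a colouring by the minimality of $G$. One of $ut,uw$ has a nonzero colour, and by the symmetry between $v$ and $x$ we may assume it is $uw$. Subdividing $uw$ gives a colouring of $G'$ in which $0$ is absent from $x$, contrary to~\eqref{eq:zero}.

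\smallskip
(b) No $x\in X$ is weak. Indeed, in a colouring of $G-uv$ the $c(vt)$-path of $u$ is trivial or ends at $v$, so we could switch at $x$ and contradict~\eqref{eq:rigid}. Hence, if $x\in X$ has no neighbour in $Z$, then $ut\notin E(G)$ and $N(x)=\{u,w,t\}$ for some $w\in N(u)$. Colour $G'$. Then $c(ut)=c(xw)=0$ by~\eqref{eq:zero}, and $b=c(uw)$ is nonzero.

If replacing $uw$ by $xw$ keeps $b$ valid, swap these two edges in the associated colouring of $G-uv$. This gives a colouring with $b$ free at $u$, contrary to~\eqref{eq:rigid}. Otherwise, by Observation~\ref{obs:exchange}, $c(xt)=b$ and we can interchange $0$ and $b$ on the $4$-cycle $uwxt$. This gives a colouring of $G'$ with $c(ut)\ne0$, again a contradiction.

\smallskip
(c) Colour $G-uv$ and let $a=c(vt)$. Since $ut\in E(G)$, Lemma~\ref{lem:tight}(iii) shows that some colour is shared. This colour is $a$, so $a\ne0$. All but at most one of the vertices $x\in X$ have $c(ux)\ne a$. For such an $x$, both other edges at $x$ have colour $a$, by~\eqref{eq:rigid}. Suppose that $x^+$ is adjacent to $u$. By Observations~\ref{obs:succ} and~\ref{obs:exchange}, swapping $ux^+$ with $xx^+$ gives a colouring with a colour other than $a$ free at $u$, contrary to~\eqref{eq:rigid}. Hence $x^+\in Z$. Successors are distinct, so $|Z|\ge|X|-1$.
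\end{proof}

\subsection{A minimal counterexample does not exist}\label{sec:discharging}

Call a vertex \emph{small} if its degree in $G$ is at most $5$, and \emph{big} otherwise. By (P1), $G$ has minimum degree at least $2$, and no two small vertices are adjacent.

\medskip
\noindent{\bf Triangulation.} Embed $G$ in the plane. As long as some facial walk has length at least $4$, choose three consecutive vertices $p,x,q$ on it, with $x$ small if the walk contains a small vertex. Then $p$ and $q$ are big. Draw a \emph{new} edge $pq$ inside the face, cutting off the corner at $x$. The process ends with a plane multigraph $T$, possibly with loops, in which all faces have length $3$ and no new edge meets a small vertex. Let $D(u)$ be the degree of $u$ in $T$, with loops counted twice. The notation $d(u)$ and the words ``neighbour'' and ``weak'' still refer to $G$.

Let $x$ be a small neighbour of $u$, and let $xp$ and $xq$ be the edges just before and just after $xu$ around $x$. Then $p$ and $q$ are big and different from $u$, and $p\ne q$ unless $d(x)=2$. As the faces of $T$ have length $3$, the two edges next to $ux$ around $u$ in $T$ lead to $p$ and $q$. We call them the \emph{flanks} of $ux$. The following facts are immediate.
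\begin{itemize}
\item A big vertex $u$ has at most $\floor{D(u)/2}$ small neighbours.
\item An edge of $T$ at $u$ is a flank of at most two edges at $u$.
\item A flank of $ux$ which is not new lies in a triangle of $G$ together with $ux$.
\item If $d(x)\le 3$, then each neighbour of $x$ other than $u$ is joined to $u$ by a flank of $ux$.
\end{itemize}

\noindent{\bf Initial charge.} Give each vertex $u$ the charge $D(u)-6$. By Euler's formula, $T$ has $3|V(T)|-6$ edges, so the total charge is $-12$.

\medskip
\noindent{\bf Discharging rule.} A big vertex $u$ sends $2$ to each $2$-neighbour, $1$ to each $3$-neighbour and $\frac12$ to each $4$-neighbour. To each $5$-neighbour it sends $0$ if $D(u)=6$, $\frac14$ if $D(u)\in\{7,8\}$, and $\frac12$ if $D(u)\ge9$.

\begin{lemma}\label{lem:small}
Every small vertex ends with non-negative charge.
\end{lemma}

\begin{proof}
A $d$-vertex with $d\in\{2,3,4\}$ receives exactly $6-d$. A $5$-vertex $x$ receives at least $\frac54$ unless it has a neighbour $u$ with $D(u)=6$. In that case $ux$ is tight and neither of its flanks is new. So by (P2), $x$ has two $9$-neighbours, and each sends it $\frac12$.
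\end{proof}

\begin{lemma}\label{lem:big}
Every big vertex ends with non-negative charge.
\end{lemma}

\begin{proof}
Let $u$ be big, put $D=D(u)$, and let $n$ be the number of $3$-neighbours of $u$. There are at most $D-d(u)$ new edges at $u$. By (P1), every neighbour of $u$ has degree at least $11-d(u)\ge 11-D$. We show that $u$ sends at most $D-6$.

\medskip
\noindent{\bf Case 1.} $D\le 8$.

If $D=6$, then $u$ sends nothing.

If $D=7$, then $u$ has at most three small neighbours. If one of them has degree $4$, then $d(u)=7$ and no edge at $u$ is new, so by (P3) there is no other $4$-neighbour. Thus $u$ sends at most $\frac12+2\cdot\frac14=1$.

If $D=8$, then $u$ has at most four small neighbours. If $n=0$, it sends at most $4\cdot\frac12=2$. Otherwise $d(u)=8$ and no edge at $u$ is new, so $u$ has a weak $3$-neighbour. By (P3), $u$ sends at most $1+\frac12+2\cdot\frac14=2$.

\medskip
\noindent{\bf Case 2.} $D\ge 9$ and $u$ has no $2$-neighbour.

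Here $u$ sends at most $\frac12(\floor{D/2}+n)\le\floor{D/2}$. This is at most $D-6$ if $D\ge 11$ or $n\le2$. So let $D\le10$ and $n\ge3$.

If $d(u)=8$, then by (P3) both flanks of every edge from $u$ to a $3$-neighbour are new. This requires at least $n\ge3$ new edges at $u$, whereas there are at most two. Hence $d(u)\ge 9$. By (P4), at least $n-1$ of the edges from $u$ to its $3$-neighbours have a new flank, so $n-1\le 2(D-9)$. Thus $D=10$ and $n=3$, and $u$ sends at most $\frac12(5+3)=4$.

\medskip
\noindent{\bf Case 3.} $u$ has a $2$-neighbour $v$.

Let $t$ and $Z$ be as in (P5). By (P5)(a), $u$ sends at most
\[
2+n+\tfrac12\bigl(\floor{D/2}-1-n\bigr)=\tfrac12\bigl(\floor{D/2}+n+3\bigr).
\]
Since $n\le\floor{D/2}-1$, this is at most $\floor{D/2}+1$, which is enough when $D\ge13$. So let $D\le 12$.

Let $j$ be the number of edges of $T$ between $u$ and $Z$. All of them are new. Each vertex of $Z$ is joined to $u$ by a flank, so $|Z|\le j$. By (P5)(b), each edge from $u$ to a $3$-neighbour has a flank leading to $Z$, so $n\le 2j$.

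Both flanks of $uv$ lead to $t\notin Z$. At least one of them is new, and both are new if $ut\notin E(G)$. There are at most $D-9$ new edges at $u$, so $0\le j\le D-10$, and $j=D-10$ is possible only if $ut\in E(G)$. This leaves three possibilities.
\begin{itemize}
\item If $D=10$, then $n=0$, and $u$ sends at most $\frac12(5+0+3)=4$.
\item If $D=11$, then $n\le2$, and $u$ sends at most $\frac12(5+2+3)=5$.
\item If $D=12$, then either $j\le1$ and $n\le2$, or $j=2$ and $n\le|Z|+1\le3$ by (P5)(c). So $u$ sends at most $\frac12(6+3+3)=6$.\qedhere
\end{itemize}
\end{proof}

Discharging preserves the total charge of $-12$, which contradicts Lemmas~\ref{lem:small} and~\ref{lem:big}. This completes the proof of Theorem~\ref{th:main}.

\section{Conclusion}

The same proof applies to planar graphs of maximum degree at most $\Delta$ for any $\Delta\ge 10$. Use the colours $1,\ldots,\floor{\Delta/2}$, together with colour $0$ if $\Delta$ is odd, so that the capacities add up to $\Delta$. Section~\ref{sec:structure} then holds with $\Delta$ and $\Delta+2$ in place of $9$ and $11$; for even $\Delta$, the situations that force colour $0$ cannot occur. In Section~\ref{sec:discharging} we keep all the numbers. Properties (P2) and (P3) are used there only for edges of degree sum $11$, which no longer exist. The remaining arguments in Cases 2 and 3 need only $d(u)\ge9$.

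Thus, for every $\Delta\ge9$, these graphs have an edge partition into $\floor{\Delta/2}$ linear forests and, if $\Delta$ is odd, one matching. This is Corollary~1 of~\cite{BCKP}, obtained here without using the results of~\cite{Cygan} and~\cite{Vizing}.

Our argument does not settle the remaining case $\Delta=7$ of the conjecture from~\cite{BCKP}. There the analogue of (P1) allows two small vertices to be adjacent, so the discharging would have to be different.

\end{document}
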